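\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Prad}{\Phi^{k}_{0,\mathrm{rad}}(B)}

\title[Supercritical $k$-Hessian extremals]{A short proof of the existence of extremals for the supercritical $k$-Hessian inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of de Oliveira and Ubilla that the Hessian Sobolev inequality with variable exponent $k^*+|x|^\alpha$ has an extremal among the radial $k$-admissible functions on the unit ball of $\mathbb{R}^N$. Apart from textbook analysis, only the classical inequality of Bliss is used. The proof covers their range $0<\alpha<(N-2k)/k$ as well as its upper endpoint, and the same estimates solve the related supercritical $k$-Hessian equation.
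\end{abstract}

\maketitle

\section{Introduction}

On a bounded domain of $\mathbb{R}^N$, $N\ge3$, the Sobolev inequality stops at the exponent $2^*=2N/(N-2)$. A radial function of finite energy on the unit ball $B$ can be large only near the origin, so there is room to raise the exponent elsewhere. J.M. do \'O, B. Ruf and P. Ubilla \cite{ORU} made this precise by showing that
\begin{equation}\label{ORU}
\sup\left\{\int_B|u|^{2^*+|x|^\alpha}\ud x\;\Big|\; u\in H^1_{0,\mathrm{rad}}(B),\ \|\nabla u\|_{L^2(B)}=1\right\}<\infty
\end{equation}
for every $\alpha>0$. For $\alpha<\min\{N/2,N-2\}$ they also found a maximizer, and a positive solution of the Dirichlet problem for $-\Delta u=u^{2^*+|x|^\alpha-1}$. Q.A. Ng\^o and V.H. Nguyen \cite{NN} enlarged the range to $\alpha\le N-2$ and treated derivatives of higher order. The $k$-Hessian versions are due to J.F. de Oliveira, J.M. do \'O and P. Ubilla \cite{OOU} and to de Oliveira and Ubilla \cite{OU}. A logarithmic variant is studied in \cite{OS}. Our aim is a simpler proof of the results of \cite{OU}.

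Let $F_j[u]$ be the $j$-th elementary symmetric function of the eigenvalues of $D^2u$. A function $u\in C^2(B)\cap C(\overline B)$ is $k$-admissible if $F_j[u]\ge0$ for $1\le j\le k$; see \cite{CNS,Wang}. We write $\Prad$ for the set of radial $k$-admissible functions that vanish on $\partial B$ and for which
\[
\|u\|_{\Phi^k_0}=\left(\int_B(-u)F_k[u]\ud x\right)^{\frac1{k+1}}
\]
is finite. Throughout, $1\le k<N/2$, and $k^*=N(k+1)/(N-2k)$ is the critical exponent. The analogue of \eqref{ORU} is the following.

\begin{theorem}\label{thm1}
For every $\alpha>0$,
\[
\mathcal U_{k,N,\alpha}:=\sup\left\{\int_B|u|^{k^*+|x|^\alpha}\ud x\;\Big|\; u\in\Prad,\ \|u\|_{\Phi^k_0}=1\right\}<\infty .
\]
\end{theorem}

The main theorem concerns attainability.

\begin{theorem}\label{thm2}
If $0<\alpha\le(N-2k)/k$, then $\mathcal U_{k,N,\alpha}$ is attained by a function $u\in\Prad\cap C^2(\overline B)$.
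\end{theorem}

For $\alpha<(N-2k)/k$ this is \cite[Theorem 1.3]{OU}. For $k=1$ the endpoint is in \cite{NN}. We keep the plan of \cite{OU}, whose variational part goes back to Brezis and Nirenberg \cite{BN}: pass to a weighted space on an interval, show that the supremum exceeds the critical constant, deduce that it is attained, and check that the maximizer is admissible. The last three stages are where the work lies, and each is simplified.

\begin{itemize}
\item The strict inequality is obtained in \cite{NN,OU} from full asymptotic expansions of cut-off bubbles, with several regions and cases. We apply $t^a\ge1+a\log t$ once, on the whole interval. This elementary bound is used on the core of the bubble in \cite{OS}.
\item Compactness rests in \cite{OU} on Ekeland's principle, a compactness criterion for Hardy operators, almost everywhere convergence of derivatives and the Brezis--Lieb lemma \cite{BL}. We cut the functions at a small radius, which splits the energy exactly, and need none of these tools.
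\item Boundedness of the maximizer is approached in \cite{OU} by Moser iteration. We read it off from a first order differential inequality.
\end{itemize}

The same three estimates give a solution of the related equation.

\begin{theorem}\label{thm3}
If $0<\alpha\le(N-2k)/k$, then there is $u\in\Prad\cap C^2(\overline B)$ with
\[
F_k[u]=(-u)^{k^*+|x|^\alpha-1}\quad\text{and}\quad u<0\quad\text{in } B.
\]
\end{theorem}

Without the endpoint, this is \cite[Theorem 1.4]{OU}, proved there by the mountain pass theorem and an analysis of Palais--Smale sequences. Here it follows by direct minimization.

Section~\ref{sec2} fixes the notation and proves Theorem~\ref{thm1}. Section~\ref{sec3} solves the one-dimensional extremal problem, and Section~\ref{sec4} completes the proof of Theorem~\ref{thm2}. Theorem~\ref{thm3} is proved in Section~\ref{sec5}.

\section{The supercritical bound: Proof of Theorem~\ref{thm1}}\label{sec2}

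Put
\[
p=k+1,\qquad q=k^*,\qquad m=\frac{N-2k}{k},\qquad \theta=\frac{N-2k}{k+1},
\]
so that $q>p$ and
\begin{equation}\label{exponents}
\theta q=N,\qquad \theta p=mk=N-2k,\qquad mq=N+m+2 .
\end{equation}
With $\omega_{N-1}$ the area of the unit sphere and $\omega_{N,k}=\omega_{N-1}\binom Nk/N$, let
\[
\mathrm d\mu=\omega_{N-1}r^{N-1}\ud r,\qquad \mathrm d\nu=\omega_{N,k}r^{N-k}\ud r .
\]
Let $X$ be the space of locally absolutely continuous functions $v$ on $(0,1]$ with $v(1)=0$ and $\|v\|^p:=\int_0^1|v'|^p\ud\nu<\infty$. The map $v\mapsto v'$ is an isometry onto $L^p((0,1),\nu)$, so $X$ is reflexive. The letter $C$ denotes positive constants that may change from line to line.

For $u(x)=-v(|x|)$ and $r=|x|>0$, the eigenvalues of $D^2u$ are $-v''$ and, $N-1$ times, $-v'/r$. Hence
\begin{equation}\label{radialF}
F_j[u]=\frac1N\binom Nj r^{1-N}\big(r^{N-j}(-v')^j\big)' .
\end{equation}
If $u\in\Prad$, the case $j=1$ gives $v'\le0$. Writing $v(r)=\int_r^1|v'|\ud s$ and using Tonelli's theorem, we get from the case $j=k$ that
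\begin{equation}\label{norms}
v\in X\quad\text{and}\quad \|v\|=\|u\|_{\Phi^k_0}.
\end{equation}

We quote one result, which is also an input in \cite{OU}. Bliss \cite{Bliss} proved that, for $1<p<q$, the quotient
\[
\int_0^\infty z^{-1-q(p-1)/p}\,|y|^q\ud z\Big/\Big(\int_0^\infty|y'|^p\ud z\Big)^{q/p},
\]
taken over all $y(z)=\int_0^zy'$ with $0\ne y'\in L^p(0,\infty)$, is maximal at $y=(1+z^{-\rho})^{-1/\rho}$, where $\rho=q/p-1$. In our case $\rho=2/m$, and the substitution $z=r^{-m}$ gives the following form. There is $\Sigma>0$ such that
\begin{equation}\label{bliss}
\int_0^\infty|w|^q\ud\mu\le\Sigma\left(\int_0^\infty|w'|^p\ud\nu\right)^{q/p}
\end{equation}
for all locally absolutely continuous $w$ on $(0,\infty)$ that vanish at infinity, and a positive multiple $U$ of $(1+r^2)^{-m/2}$ satisfies
\begin{equation}\label{bubble}
\int_0^\infty|U'|^p\ud\nu=1,\qquad\int_0^\infty U^q\ud\mu=\Sigma .
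\end{equation}
Inequality \eqref{bliss} applies to elements of $X$, extended by zero.

The next lemma is the usual radial estimate. Its use to control $|v|^{r^\alpha}$ is taken from \cite{ORU,NN,OU}.

\begin{lemma}\label{radial}
Every $v\in X$ satisfies
\begin{equation}\label{decay}
|v(r)|\le C_0\|v\|\,r^{-\theta}\qquad\text{and}\qquad\lim_{r\to0}r^\theta v(r)=0,
\end{equation}
with $C_0=C_0(N,k)$. Moreover, given $\alpha,R>0$, there is $\kappa_R\in C[0,1]$ with $\kappa_R(0)=1$ such that
\begin{equation}\label{kappa}
|v(r)|^{r^\alpha}\le\kappa_R(r)\qquad\text{whenever }\|v\|\le R .
\end{equation}
\end{lemma}

\begin{proof}
For $0<r<\delta\le1$, H\"older's inequality gives
\[
|v(r)-v(\delta)|\le C\left(\int_r^\infty s^{-m-1}\ud s\right)^{k/p}\left(\int_0^\delta|v'|^p\ud\nu\right)^{1/p}
=C_0r^{-\theta}\left(\int_0^\delta|v'|^p\ud\nu\right)^{1/p}.
\]
Take $\delta=1$ for the bound in \eqref{decay}. For the limit, multiply by $r^\theta$, let $r\to0$, and then let $\delta\to0$. Finally, take $\kappa_R(r)=(C_0Rr^{-\theta})^{r^\alpha}$.
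\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
Set
\[
J(v)=\int_0^1|v|^{q+r^\alpha}\ud\mu,\qquad \mathcal V=\sup\{J(v)\mid v\in X,\ \|v\|\le1\}.
\]
By \eqref{norms}, \eqref{kappa} and \eqref{bliss},
\begin{equation}\label{UV}
\mathcal U_{k,N,\alpha}\le\mathcal V\le\Sigma\max_{[0,1]}\kappa_1<\infty,
\end{equation}
which proves the theorem. \qed

\section{The one-dimensional extremal problem}\label{sec3}

\begin{proposition}\label{prop}
If $0<\alpha\le m$, there is $v\in X$ with $v\ge0$, $\|v\|=1$ and $J(v)=\mathcal V$.
\end{proposition}

For a positive function $b\in C[0,1]$, let
\[
J_b(v)=\int_0^1|v|^q\,(b|v|)^{r^\alpha}\ud\mu .
\]
Only $J_1=J$ is needed for Theorem~\ref{thm2}. The factor $b$ costs nothing and will serve in Section~\ref{sec5}. The proposition rests on two steps.

\medskip
\noindent\textbf{Step 1.} \emph{If $0<\alpha\le m$ and $b>0$ is constant, there is a bounded $w\in X$ with $\|w\|\le1$ and $J_b(w)>\Sigma$.}

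\medskip
\noindent\textbf{Step 2.} \emph{If $\alpha>0$, $\|v_n\|\le1$ and $v_n\rightharpoonup v$ in $X$, then for every positive $b\in C[0,1]$,}
\[
\limsup_{n\to\infty}J_b(v_n)\le J_b(v)+\Sigma\,(1-\|v\|^p)^{q/p}.
\]

\subsection{Proof of Step 1}
For $0<\ep<1/2$, lower the function $U$ by a constant and rescale it:
\[
W_\ep(s)=\big(U(s)-U(1/\ep)\big)^+,\qquad w_\ep(r)=\ep^{-\theta}W_\ep(r/\ep).
\]
Then $w_\ep\in X$ is bounded, and $\|w_\ep\|^p=\int_0^{1/\ep}|U'|^p\ud\nu\le1$. We use $t^a\ge1+a\log t$ with $t=bw_\ep$ and $a=r^\alpha$, and substitute $r=\ep s$. With the convention $0\log0=0$, this gives
\[
J_b(w_\ep)\ge\int_0^\infty W_\ep^q\ud\mu+\theta\ep^\alpha|\log\ep|\int_0^\infty s^\alpha W_\ep^q\ud\mu+\ep^\alpha\int_0^\infty s^\alpha W_\ep^q\log(bW_\ep)\ud\mu .
\]
We bound the three integrals using \eqref{exponents} and $0\le W_\ep\le U\le C(1+s)^{-m}$.

By convexity, $W_\ep^q\ge U^q-qU(1/\ep)U^{q-1}$, and $U^{q-1}\le C(1+s)^{-N-2}$ is $\mu$-integrable. So the first integral is at least $\Sigma-C\ep^m$. The second is positive and increases as $\ep$ decreases. In the third, $W_\ep^{1/m}|\log(bW_\ep)|$ is bounded uniformly in $\ep$ and $s$, whence
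\[
s^\alpha W_\ep^q\,|\log(bW_\ep)|\le Cs^\alpha U^{q-1/m}\le C(1+s)^{\alpha-m-N-1}\le C(1+s)^{-N-1}.
\]
So the third integral is bounded uniformly in $\ep$. Since $\ep^m\le\ep^\alpha$, we obtain
\[
J_b(w_\ep)\ge\Sigma+\ep^\alpha\big(C^{-1}|\log\ep|-C\big),
\]
which exceeds $\Sigma$ for small $\ep$. \qed

\subsection{Proof of Step 2}
Fix $0<\delta<1$. By \eqref{decay}, point evaluations are continuous on $X$, so $v_n\to v$ pointwise, and boundedly on $[\delta,1]$. Use dominated convergence on $[\delta,1]$, and \eqref{kappa} with $R=\max b$ on $(0,\delta)$. This gives
\[
\limsup_nJ_b(v_n)\le J_b(v)+\Big(\max_{[0,\delta]}\kappa_R\Big)\limsup_n\int_0^\delta|v_n|^q\ud\mu .
\]
Now apply \eqref{bliss} to the function equal to $v_n-v_n(\delta)$ on $(0,\delta)$ and to $0$ elsewhere. Since $\mu((0,\delta))^{1/q}=C\delta^\theta$, Minkowski's inequality yields
\[
\left(\int_0^\delta|v_n|^q\ud\mu\right)^{1/q}\le\Sigma^{1/q}\left(1-\int_\delta^1|v_n'|^p\ud\nu\right)^{1/p}+C\delta^\theta|v_n(\delta)| .
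\]
The integral over $(\delta,1)$ is weakly lower semicontinuous. Therefore
\[
\limsup_nJ_b(v_n)\le J_b(v)+\Big(\max_{[0,\delta]}\kappa_R\Big)\left[\Sigma^{1/q}\left(1-\int_\delta^1|v'|^p\ud\nu\right)^{1/p}+C\delta^\theta|v(\delta)|\right]^q .
\]
Let $\delta\to0$, and recall that $\kappa_R(0)=1$ and $\delta^\theta v(\delta)\to0$. \qed

\subsection{Proof of Proposition~\ref{prop}}
We conclude by the standard convexity argument; compare \cite{BL,BN,Lions}. Take a maximizing sequence for $\mathcal V$ with a weak limit $v$, and put $t=\|v\|^p\in[0,1]$. Since $q+r^\alpha\ge p$, we have $J(v)\le t\mathcal V$. By Step 2,
\[
\mathcal V\le J(v)+(1-t)\Sigma\le t\mathcal V+(1-t)\Sigma .
\]
By Step 1, $\mathcal V>\Sigma$. Hence $t=1$ and $J(v)=\mathcal V$. Finally, replace $v$ by $|v|$. \qed

\section{Admissibility of the maximizer: Proof of Theorem~\ref{thm2}}\label{sec4}

Let $a\in C[0,1]$ be positive, and suppose that $v\in X\setminus\{0\}$ is nonnegative and satisfies
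\begin{equation}\label{weak}
\int_0^1|v'|^{k-1}v'h'\ud\nu=\int_0^1fh\ud\mu\quad\text{for all }h\in X,\qquad f:=a\,v^{q-1+r^\alpha}.
\end{equation}
By Lemma~\ref{radial}, $0\le f\le Cv^{q-1}\le Cr^{\theta-N}$, so $f$ is $\mu$-integrable. As in \cite{CFM,OU}, we first integrate the equation. Take $h(r)=\int_r^1\psi\ud s$ with $\psi\in C_c(0,1)$ arbitrary. Fubini's theorem shows that, almost everywhere, $v'\le0$ and
\begin{equation}\label{integrated}
\omega_{N,k}\,r^{N-k}(-v'(r))^k=\int_0^rf\ud\mu .
\end{equation}
Being nonincreasing and nonzero, $v$ is positive near $0$, so the right-hand side is positive for every $r>0$. It follows that $v\in C^2(0,1]$, that $v'<0$ on $(0,1]$, and that $v>0$ on $(0,1)$.

\begin{lemma}\label{bounded}
The function $v$ is bounded.
\end{lemma}

\begin{proof}
Let $H(r)=\sup_{0<s\le r}s^\theta v(s)$. By \eqref{decay}, $H$ is finite and $H(r)\to0$ as $r\to0$. Put $\gamma=(q-1)/k=1+2/\theta$. For $s\le r$ we have $f(s)\le CH(r)^{q-1}s^{\theta-N}$. Since $\theta-N+k=-k(\theta+1)$, identity \eqref{integrated} gives
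\begin{equation}\label{slope}
-v'(r)\le CH(r)^\gamma\,r^{-\theta-1}.
\end{equation}
Integrate over $(s,r)$, using that $H$ is nondecreasing, to get $v(s)\le v(r)+CH(r)^\gamma s^{-\theta}$. Hence
\[
H(r)\le r^\theta v(r)+CH(r)^\gamma .
\]
As $\gamma>1$ and $H(r)\to0$, we conclude that $H(r)\le2r^\theta v(r)$ for small $r$. For such $r$, \eqref{slope} becomes
\[
-v'\le Cr\,v^{1+2/\theta},\qquad\text{that is,}\qquad\big(v^{-2/\theta}\big)'\le Cr .
\]
If $v(0^+)=\infty$, integration from $0$ gives $v^{-2/\theta}\le Cr^2$. Then $r^\theta v(r)$ stays away from zero as $r\to0$, contrary to \eqref{decay}.
\end{proof}

\begin{lemma}\label{admissible}
The function $u(x)=-v(|x|)$ belongs to $\Prad\cap C^2(\overline B)$, is negative in $B$, and satisfies $F_k[u]=f(|x|)$.
\end{lemma}

\begin{proof}
Since $v$ is bounded and monotone, $v$ and $f$ extend continuously to $[0,1]$, with positive values at $0$. Let $g(r)=-v'(r)/r$. By \eqref{integrated},
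\[
\binom Nkg(r)^k=N\int_0^1t^{N-1}f(rt)\ud t .
\]
So $g\in C^1(0,1]$ extends to a positive continuous function on $[0,1]$, with $\binom Nkg(0)^k=f(0)$. For $r=|x|>0$, \eqref{radialF} and \eqref{integrated} give
\begin{equation}\label{Fg}
F_j[u]=\binom Njg^{j-1}\Big(g+\frac jN\,rg'\Big),\qquad F_k[u]=f .
\end{equation}
Taking $j=k$ and letting $r\to0$, we find $rg'(r)\to0$. Since $Du=g(r)x$ and $D^2u=g\,\mathrm{Id}+rg'\,(x\otimes x)/r^2$, it follows that $u\in C^2(\overline B)$. Finally, the factor $g+jrg'/N$ in \eqref{Fg} is affine in $j$, positive at $j=0$ and nonnegative at $j=k$. Thus $F_j[u]\ge0$ for $1\le j\le k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
By \eqref{kappa} and \eqref{bliss}, each $J_b$ is finite on $X$. Since $|v|+|h|\in X$ for $v,h\in X$, dominated convergence shows that $J_b$ and $\|\cdot\|^p$ are of class $C^1$ on every finite-dimensional subspace of $X$, and may be differentiated under the integral sign.

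Let $v$ be given by Proposition~\ref{prop}. For $h\in X$, the function $\tau\mapsto J\big((v+\tau h)/\|v+\tau h\|\big)$ has a maximum at $\tau=0$. Its derivative vanishes there, which is \eqref{weak} with
\[
a(r)=(q+r^\alpha)\Big/\int_0^1(q+s^\alpha)\,v^{q+s^\alpha}\ud\mu(s).
\]
By Lemma~\ref{admissible} and \eqref{norms}, $u(x)=-v(|x|)$ lies in $\Prad\cap C^2(\overline B)$ and $\|u\|_{\Phi^k_0}=1$. By \eqref{UV},
\[
\int_B|u|^{k^*+|x|^\alpha}\ud x=J(v)=\mathcal V\ge\mathcal U_{k,N,\alpha},
\]
so $u$ is an extremal. \qed

\section{The supercritical equation: Proof of Theorem~\ref{thm3}}\label{sec5}

By Lemma~\ref{admissible}, it suffices to find a nonnegative $v\in X\setminus\{0\}$ satisfying \eqref{weak} with $a=1$. Such a $v$ is a critical point of
\[
I(v)=\frac{\|v\|^p}p-\int_0^1\frac{|v|^{q+r^\alpha}}{q+r^\alpha}\ud\mu .
\]
We use Nehari's device of minimizing the maximum of $I$ along rays; see \cite{SW} for an account of the method. For $v\ne0$, the function
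\begin{equation}\label{ray}
t\mapsto t^{1-p}\frac{\mathrm d}{\mathrm dt}I(tv)=\|v\|^p-\int_0^1t^{q-p+r^\alpha}|v|^{q+r^\alpha}\ud\mu
\end{equation}
decreases strictly on $(0,\infty)$ from $\|v\|^p$ to $-\infty$. Let $T(v)$ be its zero. Then $I(tv)$ increases from $0$ on $[0,T(v)]$ and decreases afterwards. Set
\[
P(v)=\max_{t\ge0}I(tv)=I(T(v)v),\qquad c=\inf_{v\ne0}P(v)\ge0 .
\]
In the same way, $\varphi(t)=t^p/p-\Sigma t^q/q$ increases from $0$ on an interval $[0,t_*]$ to its maximum $c_*>0$ over $[0,\infty)$.

To apply Section~\ref{sec3}, let $b(r)=(1+r^\alpha/q)^{-1/r^\alpha}$ and $b(0)=e^{-1/q}$. Then $b$ is continuous, $b\ge b(0)$, and
\[
I(tv)=\frac{t^p}p\|v\|^p-\frac{t^q}qJ_{tb}(v)\qquad\text{for }t>0 .
\]

\begin{lemma}\label{level}
If $0<\alpha\le m$, then $c<c_*$.
\end{lemma}

\begin{proof}
Fix $t_0>0$ with $t_0^p/p<c_*$. Step 1 provides $w$ with $\|w\|\le1$ and $\eta:=J_{t_0b(0)}(w)-\Sigma>0$. For $t\le t_0$ we have $I(tw)\le t_0^p/p$. For $t\ge t_0$ we have $tb\ge t_0b(0)$, so $I(tw)\le\varphi(t)-\eta t_0^q/q$. Hence $P(w)<c_*$.
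\end{proof}

\begin{lemma}\label{attained}
If $c<c_*$, then $P(v)=c$ for some $v\ne0$.
\end{lemma}

\begin{proof}
Since $P$ is constant on rays, we can choose $v_n$ with $\|v_n\|=1$, $P(v_n)\to c$ and $v_n\rightharpoonup v$. Put $\sigma=(1-\|v\|^p)^{1/p}$. For each $t>0$, Step 2 gives
\begin{equation}\label{split}
c\ge\liminf_nI(tv_n)\ge\frac{t^p}p-\frac{t^q}q\big(J_{tb}(v)+\Sigma\sigma^q\big)=I(tv)+\varphi(\sigma t).
\end{equation}
Suppose $\sigma>0$. At $t=t_*/\sigma$ we get $I(tv)\le c-c_*<0$, so $v\ne0$ and $T(v)<t_*/\sigma$. At $t=T(v)$ we then get $c\ge P(v)+\varphi(\sigma T(v))>c$, which is absurd. Thus $\|v\|=1$, and \eqref{split} gives $P(v)\le c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
Take $v$ from Lemmas~\ref{level} and~\ref{attained}. After replacing it by $T(v)|v|$, we have $v\ge0$, $T(v)=1$ and $I(v)=c$. Given $h\in X$ and a small $\tau>0$, put $t_\tau=T(v+\tau h)$. The function \eqref{ray}, formed with $v+\tau h$, is strictly decreasing in $t$ and continuous in $\tau$. Hence $t_\tau\to1$ as $\tau\to0$. Moreover,
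\[
I\big(t_\tau(v+\tau h)\big)=P(v+\tau h)\ge c\ge I(t_\tau v).
\]
By the mean value theorem, $I'\big(t_\tau(v+\xi h)\big)h\ge0$ for some $\xi\in(0,\tau)$. Since $I$ is $C^1$ on the span of $v$ and $h$, letting $\tau\to0$ gives $I'(v)h\ge0$. The same holds for $-h$, so $v$ satisfies \eqref{weak} with $a=1$, and Lemma~\ref{admissible} finishes the proof. \qed

\begin{remark}
The hypothesis $\alpha\le m$ entered only through Step 1, used with the two constants $1$ and $t_0e^{-1/q}$, which do not depend on $\alpha$. For a fixed bounded $w$ and a constant $b$, the number $J_b(w)$ is continuous in $\alpha$. So the two test functions chosen at $\alpha=m$ also work for slightly larger $\alpha$. Theorems~\ref{thm2} and~\ref{thm3} therefore hold for $0<\alpha<\alpha_0$, with some $\alpha_0=\alpha_0(N,k)>(N-2k)/k$.
\end{remark}

\end{document}
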